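\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Solution of the Erd\H{o}s Five-Edge Intersection Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $f(n,k)$ for the least number of edges in an $n$-vertex graph that shares at least $k$ edges with each of its relabelled copies. Answering a question of Erd\H{o}s, Fang and Hou showed that
\[
 f(n,5)=2n-2
\]
when $n$ is large. We give a short, self-contained proof. It is valid for $n\ge10^8$, and it shows that the extremal graphs are exactly the joins of a vertex with a $2$-regular graph.

The proof exchanges the vertices of high degree with vertices of low degree at random. One computation of an expectation leaves at most five common edges. When the expectation is exactly five, moving a single vertex saves an edge, unless the graph has a universal vertex.
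\end{abstract}

\maketitle

\section{Introduction}

Given a finite simple graph $G$ and a permutation $\pi$ of $V(G)$, denote by $G_\pi$ the graph on $V(G)$ whose edges are the pairs $\pi(x)\pi(y)$ with $xy\in E(G)$. Put
\[
 I_G(\pi):=|E(G)\cap E(G_\pi)|,\qquad \mu(G):=\min_\pi I_G(\pi),
\]
and
\[
 f(n,k):=\min\{\,|E(G)|:|V(G)|=n,\ \mu(G)\ge k\,\}.
\]

The problem of finding $f(n,k)$ was posed by Erd\H{o}s~\cite{Erdos}; for its history we follow~\cite{FH,ZakAsym}. He reported the cases $k\le3$ as settled and left $k=4$ and $k=5$ open. For $k=5$, Mullin had noticed that the wheel, which has $2n-2$ edges, satisfies $\mu\ge5$. Erd\H{o}s suggested that this example is optimal.

\begin{conjecture}\label{conj}
$f(n,5)=2n-2$.
\end{conjecture}

General bounds on $f(n,k)$ were given by \.{Z}ak~\cite{ZakNear} in the language of near packings. Fang and Hou~\cite{FH} proved Conjecture~\ref{conj} for all $n$ beyond an unspecified threshold. \.{Z}ak then showed that $f(n,4)=2n-o(n)$~\cite{ZakAsym} and, building on their method, that $f(n,4)=2n-4$ for large $n$~\cite{ZakFour}. Here we give a simpler proof of the theorem of Fang and Hou, in the following stronger form.

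\begin{theorem}\label{thm:main}
Let $n\ge10^8$. An $n$-vertex graph $G$ with at most $2n$ edges satisfies $\mu(G)\ge5$ if and only if it has a vertex of degree $n-1$ and minimum degree at least three. In particular,
\[
 f(n,5)=2n-2,
\]
and the extremal graphs are exactly the joins of a vertex with a $2$-regular graph.
\end{theorem}

The proof in~\cite{FH} has two parts. The first excludes almost-universal vertices, using the value of $f(n,2)$ and the list packing theorem of Gy\H{o}ri, Kostochka, McConvey and Yager~\cite{GKMY}. The second finds a \emph{core} of high-degree vertices from a limit of degree sequences and exchanges it with a \emph{buffer} of low-degree vertices. It then absorbs the neighbours of the buffer by three-cycles and finishes with the lopsided local lemma. In~\cite{ZakFour} the limit is replaced by a direct choice of a growing core, but the separate almost-universal case, the absorption and the local lemma remain.

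We keep the exchange of a core with a buffer and need none of the other steps. The main change is that edges from the buffer to vertices outside the core are allowed to become common. Counting edges gives a supply of vertices with $p$ neighbours in the core and at most $4-2p$ other neighbours, for some $p\in\{0,1,2\}$. From this one supply we take the buffer, and also the images and preimages of its neighbours outside the core. A random exchange then creates on average at most
\[
 p^2+2p(4-2p)
\]
common edges, which is $0$, $5$, $4$ for $p=0,1,2$, however large the degrees in the core are. So only one edge has to be saved, and only when $p=1$. Since our core contains every vertex of degree above $\sqrt n/10$, the rest of the graph can be packed by transpositions.

Several ingredients come from earlier work. The exchange by two independent random bijections is due to Fang and Hou, who also save an edge by means of a non-neighbour in~\cite[Lemma~3.1]{FH}. The closest precedent for our expectation is \.{Z}ak's~\cite[Lemma~6]{ZakAsym}, which averages over the same three kinds of edges for buffer vertices that are leaves of tree components outside the core. The transposition argument is that of Sauer and Spencer~\cite{SS}. Everything we use is proved below.

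Section~\ref{sec:prelim} contains Mullin's construction and a packing lemma. We compute the expectation in Section~\ref{sec:average} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Section~\ref{sec:remarks} comments on small $n$.

\section{Preliminaries}\label{sec:prelim}

We write $e(G)$, $\delta(G)$ and $\Delta(G)$ for the number of edges, the minimum degree and the maximum degree of $G$. A vertex $x$ has neighbourhood $N_G(x)$ and degree $d_G(x)$, and it is \emph{universal} if it is adjacent to all other vertices. For a set $A$ of vertices, $N_G(A)$ is the union of the neighbourhoods of its members, and $d_A(x)$ is the number of neighbours of $x$ in $A$. The number of edges between disjoint sets $A$ and $A'$ is $e(A,A')$.

We begin with the known argument for Mullin's construction (see~\cite{FH}).

\begin{lemma}\label{lem:upper}
If $G$ has $n\ge6$ vertices, a universal vertex $v$, and $\delta(G)\ge3$, then $\mu(G)\ge5$.
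\end{lemma}

\begin{proof}
For any permutation $\pi$, the vertex $v'=\pi(v)$ is universal in $G_\pi$. Hence the edges of $G$ at $v'$ and the edges of $G_\pi$ at $v$ belong to both graphs. If $v'=v$, there are $n-1\ge5$ of them. Otherwise they form two sets of size at least three which share only $vv'$.
\end{proof}

Let $F$ be a graph and let $\phi:S\to V(F)$ be an injection with $S\subseteq V(F)$. An edge $xy$ of $F$ \emph{survives} $\phi$ if $x,y\in S$ and $\phi(x)\phi(y)\in E(F)$. We denote the number of surviving edges by $I_F(\phi)$; for permutations this agrees with the earlier definition. If $I_F(\phi)=0$, then $\phi$ is a \emph{partial packing} of $F$, and it is a \emph{packing} if also $S=V(F)$. The inverse of a partial packing is a partial packing.

Part (ii) of the next lemma is the Sauer--Spencer argument~\cite{SS} with some vertices held fixed.

\begin{lemma}\label{lem:pack}
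Let $\Delta(F)\le D$, and let $\phi$ be a partial packing of $F$ with domain $S$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x\in V(F)\setminus S$, then for all but at most $|S|+D^2$ vertices $z$, setting $\phi(x)=z$ gives a partial packing.
\item If $|V(F)|>|S|+2D^2+2$, then $\phi$ extends to a packing of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=N_F$. For (i), take any $z$ outside $\phi(S)\cup N(\phi(N(x)\cap S))$.

For (ii), let $\pi$ be a permutation extending $\phi$ with $I_F(\pi)$ as small as possible, and suppose that an edge $xy$ survives $\pi$. One of its ends, say $x$, is not in $S$. Choose a vertex
\[
 z\notin S\cup\{x,y\}\cup\pi^{-1}\bigl(N(\pi(N(x)))\bigr)\cup N\bigl(\pi^{-1}(N(\pi(x)))\bigr),
\]
which is possible because each of the last two sets has at most $D^2$ elements. Interchange the images of $x$ and $z$. An edge $xu$ with $u\ne z$ now goes to $\pi(z)\pi(u)$, and an edge $zu$ with $u\ne x$ goes to $\pi(x)\pi(u)$. By the choice of $z$, these pairs are non-edges. In particular, $xy$ no longer survives. All other edges keep their images, so we have contradicted the choice of $\pi$.
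\end{proof}

\section{At most five edges survive on average}\label{sec:average}

In this section and the next, $G$ is a graph on $n\ge10^8$ vertices with
\[
 e(G)\le2n,\qquad \mu(G)\ge5.
\]
Define
\[
 D=\frac{\sqrt n}{10},\qquad C=\{x\in V(G):d_G(x)>D\},\qquad m=|C|,\qquad H=G-C.
\]
The set $C$ is the \emph{core}. It is non-empty, since otherwise Lemma~\ref{lem:pack}(ii) with $S=\emptyset$ would give $\mu(G)=0$. As the degrees sum to at most $4n$, we have
\begin{equation}\label{eq:sizes}
 1\le m\le40\sqrt n\le\frac n{250},\qquad \Delta(H)\le D,\qquad D^2=\frac n{100}.
\end{equation}
For $p\in\{0,1,2\}$, let
\[
 L_p=\{x\in V(H):d_C(x)=p,\ d_H(x)\le4-2p\}.
\]

A \emph{buffer} is an independent set of size $m$ contained in some $L_p$. Any set of at least $5m$ vertices of $L_p$ contains a buffer, and one of its members may be prescribed: choose the vertices greedily, noting that each choice removes at most five candidates.

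For a buffer $B$ we always write $X=N_H(B)$, so that $X\cap B=\emptyset$ and $|X|\le4m$. A partial packing $\phi$ of $H-B$ is \emph{admissible} if its domain has at most $8m$ vertices and both its domain and its image contain $X$. Such a map, together with an exchange of $C$ and $B$, can be completed at no further cost.

\begin{lemma}\label{lem:complete}
Let $B$ be a buffer, let $\phi$ be admissible, and let $\alpha:C\to B$ and $\beta:B\to C$ be bijections. Then $\mu(G)\le I_G(\alpha\cup\beta\cup\phi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:sizes}, the graph $H-B$ has $n-2m>8m+2D^2+2$ vertices. So Lemma~\ref{lem:pack}(ii) extends $\phi$ to a packing of $H-B$. Together with $\alpha$ and $\beta$, this packing forms a permutation $\pi$ of $V(G)$.

It suffices to show that an edge $uw$ surviving $\pi$ has both ends in the domain of $\alpha\cup\beta\cup\phi$. No edge of $H-B$ survives, so we may assume that $u\in C\cup B$ and $w\notin C\cup B$. If $u\in B$, then $w\in X$. If $u\in C$, then $\pi(u)\in B$, and hence $\pi(w)\in X$. In both cases $w$ lies in the domain of $\phi$, by admissibility.
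\end{proof}

\begin{lemma}\label{lem:average}
Let $L\subseteq L_p$, where $p=2$ or $|L|\ge n/15$, and let $B\subseteq L$ be a buffer. There is an admissible $\phi$ with image $X\cup\phi(X)$ such that $\phi(X)\cup\phi^{-1}(X)\subseteq L\setminus X$. For this $\phi$ and independent uniformly random bijections $\alpha:C\to B$ and $\beta:B\to C$,
\begin{equation}\label{eq:average}
 \mu(G)\le\mathbb E\,I_G(\alpha\cup\beta\cup\phi)=p^2+\frac{2p\,e(B,X)}m.
\end{equation}
\end{lemma}

\begin{proof}
If $p=2$, then $X=\emptyset$ and we take the empty map. Otherwise \eqref{eq:sizes} gives
\[
 |L\setminus(B\cup X)|\ge\frac n{15}-5m>8m+D^2.
\]
Starting from the empty map, use Lemma~\ref{lem:pack}(i) in $H-B$ to give each vertex of $X$ in turn an image in $L\setminus(B\cup X)$. Then apply it to the inverse map to give each vertex of $X$ a preimage in the same set. The domain never has more than $2|X|\le8m$ vertices, so every step is possible.

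The inequality in \eqref{eq:average} follows from Lemma~\ref{lem:complete}. For the equality, note that no edge inside $C$ or $B$ survives, because $B$ is independent, and that no edge of $H-B$ survives. Three kinds of edges remain.
\begin{enumerate}[label=(\alph*)]
\item \emph{Edges between $C$ and $B$.} There are $pm$ of them. Each is sent to a uniformly random pair in $B\times C$, which is an edge with probability $pm/m^2$. They contribute $p^2$ to the expectation.
\item \emph{Edges between $B$ and $H-B$.} These are the edges $bx$ with $b\in B$ and $x\in X$. Such an edge survives when $\beta(b)$ is one of the $p$ neighbours of $\phi(x)$ in $C$, which has probability $p/m$. They contribute $p\,e(B,X)/m$.
\item \emph{Edges between $C$ and $H-B$.} We count the survivors by their images, which are edges $bx$ as in (b). A given $bx$ is such an image when $\alpha^{-1}(b)$ is one of the $p$ neighbours of $\phi^{-1}(x)$ in $C$. The contribution is again $p\,e(B,X)/m$.\qedhere
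\end{enumerate}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Since $e(B,X)\le(4-2p)m$, the right-hand side of \eqref{eq:average} is at most $0$, $5$, $4$ for $p=0,1,2$, respectively. The assumption $\mu(G)\ge5$ therefore leaves little room.

\begin{lemma}\label{lem:classes}
We have $|L_2|<m$ and $|L_1|>n/8$, and $d_H(b)=2$ for every $b\in L_1$.
\end{lemma}

\begin{proof}
Any $m$ vertices of $L_2$ would form a buffer, giving $\mu(G)\le4$ by Lemma~\ref{lem:average}. So $|L_2|<m$. If $|L_0|\ge n/15$, then $L_0$ contains a buffer and the same lemma gives $\mu(G)=0$. So $|L_0|<n/15$. In the sum
\[
 \sum_{x\in V(H)}\bigl(2d_C(x)+d_H(x)\bigr)\le2e(G)\le4n,
\]
each vertex outside $L_0\cup L_1\cup L_2$ contributes at least five. Hence, by \eqref{eq:sizes},
\[
 |L_1|\ge(n-m)-\frac{4n}5-|L_0|-|L_2|>\frac{2n}{15}-2m>\frac n8.
\]
Finally, if $b\in L_1$ and $d_H(b)\le1$, take a buffer $B\subseteq L_1$ containing $b$. Then $e(B,X)<2m$, and \eqref{eq:average} gives $\mu(G)<5$, a contradiction.
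\end{proof}

The next lemma is where the fifth edge is saved.

\begin{lemma}\label{lem:common}
Any two vertices of $H$ have a common neighbour in $C$.
\end{lemma}

\begin{proof}
Suppose that $y,w\in V(H)$ have none. Let $L$ consist of the vertices of $L_1$ whose distance in $H$ from each of $y,w$ is at least three. A ball of radius two in $H$ has at most $D^2+1$ vertices, so
\[
 |L|>\frac n8-2(D^2+1)>\frac n{10}.
\]
Pick $b\in L$ and $x\in N_H(b)$. As $|L|-D\ge5m$, there is a buffer $B$ with $b\in B\subseteq(L\setminus N_H(x))\cup\{b\}$. Thus $b$ is the only neighbour of $x$ in $B$.

Take $\phi$ from Lemma~\ref{lem:average}, applied to $L$ and $B$ with $p=1$. The expected number of surviving edges is five, and $bx$ survives with probability $1/m>0$. We can therefore fix $\alpha$ and $\beta$ so that at most four edges other than $bx$ survive $\alpha\cup\beta\cup\phi$.

One of $y,w$, say $w$, is not adjacent to $\beta(b)$. Change the image of $x$ to $w$, and call the resulting map $\phi'$. Both $B$ and the image of $\phi$ lie in $L\cup X$. Every vertex of $L\cup X$ has distance at least two from $w$ in $H$, so it is neither equal nor adjacent to $w$. Hence $\phi'$ is a partial packing of $H-B$, and it is admissible because the discarded image $\phi(x)$ is not in $X$.

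No edge at $x$ survives $\alpha\cup\beta\cup\phi'$. Indeed, $bx$ goes to the non-edge $\beta(b)w$. Any other neighbour of $x$ in the domain lies outside $B$, so its image lies in $L\cup X$ and is not adjacent to $w$. The edges not incident with $x$ are unaffected. Now Lemma~\ref{lem:complete} gives $\mu(G)\le4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be as above. Take a vertex of $L_1$, and let $v$ be its only neighbour in $C$. By Lemma~\ref{lem:common}, $v$ is adjacent to all $n-m$ vertices of $H$. A vertex of $H$ with degree at most two in $G$ must then lie in $L_1\cup L_2$. So, by Lemma~\ref{lem:classes}, every vertex of $H$ has degree at least three in $G$, except for the at most $m-1$ vertices of $L_2$, which have degree two. Summing degrees over $\{v\}$, $C\setminus\{v\}$ and $V(H)$, we obtain
\begin{align*}
 4n\ge2e(G)&\ge(n-m)+(m-1)D+3(n-m)-(m-1)\\
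 &=4n-4+(m-1)(D-5).
\end{align*}
Since $D\ge1000$, this forces $m=1$. Hence $v$ is universal, $L_2$ is empty, and $\delta(G)\ge3$. The converse implication is Lemma~\ref{lem:upper}.

An $n$-vertex graph with a universal vertex and minimum degree at least three has degree sum at least $(n-1)+3(n-1)$, and so has at least $2n-2$ edges. Equality holds exactly when deleting the universal vertex leaves a $2$-regular graph, as it does for the wheel. This gives $f(n,5)=2n-2$ and the description of the extremal graphs.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The constant $10^8$ was chosen to keep the arithmetic simple, but Conjecture~\ref{conj} does need a lower bound on $n$. For example, let $G$ be the disjoint union of $K_5$ and $K_3$. If the $K_3$-components of $G$ and $G_\pi$ share $j$ vertices, then
\[
 I_G(\pi)=\binom j2+2\binom{3-j}2+\binom{2+j}2,
\]
which equals $7,5,7,13$ for $j=0,1,2,3$. Thus $f(8,5)\le13<2\cdot8-2$. The least $n_0$ such that $f(n,5)=2n-2$ for all $n\ge n_0$ therefore satisfies $9\le n_0\le10^8$. We do not know its value.

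\section*{Declaration on the use of AI}
The argument and the text of this paper were produced by an AI system. The ideas taken from earlier work are identified in the introduction.

\end{document}
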